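\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\t{\theta}
\def\G{\Gamma}
\def\tp{\tilde\pi}
\def\End{\mathop{\rm End}}
\def\n{\medskip\noindent}

\title{Drinfeld modular forms modulo a prime of degree one:\\ determination of the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hecke algebra of Drinfeld modular forms for ${\rm GL}_2(\F_q[\t])$ modulo $\t$, all weights taken together, is the completed group algebra of $\F_q[[\t]]^\times$, with $T_a$ corresponding to $a$. We prove this, and its $\t$-adic counterpart. Modulo an arbitrary prime, we prove that the Hecke algebra has infinite Krull dimension and is not Noetherian.
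\end{abstract}

\section{Notation}

Let $q$ be a power of a prime number $p$. Put $A=\F_q[\t]$ and $K=\F_q(\t)$. A \emph{prime} is a monic irreducible element of $A$. For a prime $\p$, we write $A_\p$ and $K_\p$ for the completions, $\F_\p$ for the residue field, and $\G_\p$ for $A_\p^\times$. For $\p=\t$ we write $O=\F_q[[\t]]$ and $\G=O^\times$. By Dirichlet's theorem \cite[ch.~4]{Ro}, every nonempty open subset of $\G_\p$ contains infinitely many primes.

Let $\tau$ be the map $x\mapsto x^q$. Let $\rho$ be the Carlitz module, so that $\rho_\t=\t+\tau$; let $e$ be its exponential and $\tp$ its period. The parameter at infinity on the Drinfeld half-plane is $t=1/e(\tp z)$. For $a$ monic of degree $d$ we have
$$t_a:=t(az)=t^{q^d}+\cdots\in A[[t]].$$

We use the following facts from \cite{Ge}. There are two algebraically independent modular forms for ${\rm GL}_2(A)$ with coefficients in $A$,
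$$g=1+\cdots\quad(\hbox{weight }q-1,\hbox{ type }0),\qquad h=t+\cdots\quad(\hbox{weight }q+1,\hbox{ type }1),$$
such that the lattice $\tp(Az+A)$ corresponds to the Drinfeld module
\begin{equation}\label{phi}
\varphi_\t=\t+g\tau-h^{q-1}\tau^2 .
\end{equation}
[Our $h$ is the negative of that of \cite{Ge}.] The $A$-module $M_{k,m}$ of forms of weight $k$ and type $m$ with coefficients in $A$ has as a basis the $g^ih^j$ with
$$(q-1)i+(q+1)j=k,\qquad j\equiv m \pmod{q-1}.$$
Since $g^ih^j=t^j+\cdots$, the $t$-expansion embeds $M_{k,m}/\p M_{k,m}$ in $\F_\p[[t]]$.

For a prime $\ell$, the Hecke operator on $M_{k,m}$ is
\begin{equation}\label{hecke}
T_\ell f(z)=\ell^kf(\ell z)+U_\ell f(z),\qquad U_\ell f(z)=\sum_{\deg b<\deg\ell}f\Big(\frac{z+b}{\ell}\Big).
\end{equation}
Both $f(z)\mapsto f(\ell z)$ and $U_\ell$ are given by $t$-adically continuous operators on $A[[t]]$. The $T_\ell$ commute. We define $T_a$ for every monic $a$ by the rule $T_{ab}=T_aT_b$.

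\section{The algebras $H(\F_\p)$ and $H(A_\p)$}

Let $\Lambda$ be $\F_\p$ or $A_\p$. The operators $T_\ell$, $\ell\ne\p$, generate a $\Lambda$-algebra $H_N(\Lambda)$ of endomorphisms of $\bigoplus_{k\le N}\bigoplus_m M_{k,m}\otimes_A\Lambda$. Put
$$H(\Lambda)=\varprojlim_N H_N(\Lambda).$$
This is a compact commutative ring. The problem is to determine it. We solve it for $\p=\t$, that is, for $H(\F_q)$ and $H(O)$ (th.~\ref{main}). The other primes of degree one follow by translating $\t$.

\n{\it Remarks.}

1) Joshi and Petrov \cite[\S3]{JP} determined the semisimple part of the Hecke algebra modulo $\t$. They proved that the only eigenvalue of $T_\ell$ on $M_{k,m}/\t M_{k,m}$ is $\ell(0)^m$. For $q$ prime, they also computed the nilpotent part on the forms $h^{q+j}$ with $0<j<q$. As far as we know, the structure of the whole algebra had not been found.

2) For \emph{ordinary} forms of level a prime of degree one, the Hecke algebra has been identified with a ring of Iwasawa type by Hattori and by Nicole and Rosso, see \cite[Appendix]{NR1}. Statements of type ``$R=T$'' are among the open problems discussed in \cite{NR2}. Here we impose no condition on the slope.

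\section{The operator $T_a$ as a trace}\label{s3}

In \S\S\ref{s3}--\ref{s4}, we call $a\in A$ \emph{admissible} if it is monic, squarefree and prime to $\t$. Fix such an $a$, of degree $d\ge0$.

Formula (\ref{phi}) defines a Drinfeld module over $S=A[1/a][g,h,h^{-1}]$, whose $a$-torsion $\varphi[a]$ is finite \'etale. The submodules $C\subset\varphi[a]$ which are locally isomorphic to $A/a$ are classified by a finite \'etale $S$-algebra $S'$. Over $S'$, the polynomial $x\prod_{c\in C,\,c\ne0}(1-x/c)$ can be written as
$$P=1+\cdots+\lambda\tau^d,\qquad\lambda\in S'^\times .$$
It is an isogeny from $\varphi$ to a Drinfeld module $\varphi'$. Comparison of the leading terms in $P\varphi_\t=\varphi'_\t P$ gives
\begin{equation}\label{hprime}
\varphi'_\t=\t+g'\tau-h'^{\,q-1}\tau^2,\qquad\hbox{with }g'\in S'\hbox{ and } h':=h^{q^d}\lambda^{-q-1}.
\end{equation}

\begin{lemma}\label{trace}
If $f=f(g,h)$ belongs to $M_{k,m}$, then $T_af={\rm Tr}_{S'/S}\,f(g',h')$.
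\end{lemma}

\begin{proof}
For a basis $\omega=(\omega_1,\omega_2)$ of a lattice $L$, put $f(\omega)=(\tp/\omega_2)^kf(\omega_1/\omega_2)$. This function is invariant under ${\rm SL}_2(A)$. The pair $(g(\omega),h(\omega))$ is a point of ${\rm Spec}\,S$, at which $\varphi$ is the Drinfeld module of $L$. These points are Zariski dense, so it is enough to check the formula at each of them.

Applying (\ref{hecke}) to the prime factors of $a$, we get $T_af(\omega)=\sum f(\omega')$. The sum is over the lattices $L'\supset L$ with $L'/L\simeq A/a$, and $\omega'$ is a basis of $L'$ of determinant $1/a$ with respect to $\omega$. These lattices correspond to the submodules $C$, and the Drinfeld module of $L'$ is $\varphi'$. Hence $g(\omega')=g'$ and $h(\omega')=\varepsilon h'$ with $\varepsilon^{q-1}=1$. We must show that $\varepsilon=1$.

After changing $\omega$ by an element of ${\rm SL}_2(A)$, we may take $\omega'=(\omega_1,\omega_2/a)$. Then $\varepsilon$ is unchanged when $\omega$ is multiplied by a scalar. It is thus a holomorphic function of $z=\omega_1/\omega_2$ with finitely many values, hence a constant. Take $\omega=(\tp z,\tp)$ and let $t\to0$. Then $P$ tends to $a^{-1}\rho_a$, so $\lambda\to1/a$ and $h'\sim a^{q+1}t^{q^d}$. We also have $h(\omega')=a^{q+1}h(az)\sim a^{q+1}t^{q^d}$. Therefore $\varepsilon=1$.
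\end{proof}

\section{Expansion at the supersingular point}\label{s4}

Choose $\eta\in\F_{q^2}$ with $\eta^{q-1}=-1$. Let $B=\F_{q^2}[[\t,u]]$, with maximal ideal $\m=(\t,u)$. We map $S$ to $B$ by $g\mapsto u$, $h\mapsto\eta$, so that
$$\varphi_\t=\t+u\tau+\tau^2 .$$
The reduction $\bar\varphi$ of $\varphi$ modulo $\m$ is given by $\bar\varphi_\t=\tau^2$. Its endomorphism ring is the twisted polynomial ring $R=\F_{q^2}\{\tau\}$. We identify the centre of $R$ with $A$ by $\t=\tau^2$.

Write $\gamma=\sum\gamma_j\tau^j\in R$ as $x+y\tau$ with $x,y\in\F_{q^2}[\t]$, and let a bar denote conjugation over $\F_q$. Put $\gamma^*=\bar x-y\tau$. The reduced norm
$$N(\gamma)=\gamma^*\gamma=x\bar x-\t y\bar y\in A$$
is multiplicative, and its coefficient of $\t^i$ is
\begin{equation}\label{norm}
N_i(\gamma)=\sum_{j+j'=2i}(-1)^j\gamma_j\bar\gamma_{j'} .
\end{equation}
If $\gamma$ has degree $d$ in $\tau$, the leading term of $N(\gamma)$ is $(-1)^d\gamma_d^{q+1}\t^d$. Let $R_a$ be the finite set of elements of norm $a$.

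\begin{lemma}\label{kernels}
Let $a$ be admissible. Then $\gamma\mapsto\ker\gamma$ maps $R_a$ onto the set of submodules of $\bar\varphi[a]$ isomorphic to $A/a$, and each fibre has $q+1$ elements.
\end{lemma}

\begin{proof}
If $\gamma\in R_a$, then $\gamma_0\ne0$. So $\ker\gamma$ is an $A$-module of order $q^d$, killed by $a$. If it contained $\bar\varphi[\ell]$ for a prime $\ell\mid a$, we would have $\gamma\in R\ell$, and $\ell^2$ would divide $a$. Hence $\ker\gamma\simeq A/a$.

Conversely, a submodule $C\simeq A/a$ is stable under $\tau^2$. The polynomial $\prod_{c\in C}(x-c)$ is therefore an element $\gamma$ of $R$, of degree $d$. Its norm has degree $d$ and kills $C$, so it equals $(-1)^da$. Exactly $q+1$ of the multiples $\beta\gamma$, $\beta\in\F_{q^2}^\times$, have norm $a$.
\end{proof}

In particular all these submodules are defined over $\F_{q^2}$, and $S'\otimes_SB$ is a product of copies of $B$. Let $\gamma\in R_a$, and take $P,\lambda,g',h'$ in the factor given by $\ker\gamma$. Modulo $\m$ we have $P\equiv\gamma_0^{-1}\gamma$, so $\lambda\equiv\gamma_d/\gamma_0$. Since $\eta^{q^d}=(-1)^d\eta$ and $\gamma_d^{q+1}=(-1)^d$, formula (\ref{hprime}) gives $h'\equiv\eta\gamma_0^{q+1}$. There is thus a unique $c_\gamma\in B$ with
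$$c_\gamma\equiv\gamma_0 \pmod\m,\qquad h'=\eta\,c_\gamma^{\,q+1}.$$
Put $u_\gamma=c_\gamma^{1-q}g'$. The polynomial $\tilde\gamma=c_\gamma P$ lifts $\gamma$, and it is an isogeny from $\varphi$ to
$$\varphi^\gamma_\t=\t+u_\gamma\tau+\tau^2 .$$
As $\gamma$ commutes with $\tau^2$, we have $u_\gamma\in\m$. Moreover $f(g',h')=c_\gamma^kf(u_\gamma,\eta)$ for $f\in M_{k,m}$. Since $q+1=1$ in $B$, lemmas \ref{trace} and \ref{kernels} give
\begin{equation}\label{ss}
(T_af)(u,\eta)=\sum_{\gamma\in R_a}c_\gamma^k\,f(u_\gamma,\eta).
\end{equation}

Define ideals of $B$ by
$$J_0=\m,\qquad J_{n+1}=\t J_n+J_n^q,\qquad I_n=J_n+\t^nB .$$
For $n\ge1$ we have
\begin{equation}\label{ideals}
I_n\subset\m^n\qquad\hbox{and}\qquad I_n\subset(\t,u^{q^n}).
\end{equation}

\begin{lemma}\label{rigid}
Let $n\ge1$. Let $\gamma,\gamma'\in R$ have admissible norms, possibly different. If $\gamma\equiv\gamma'\pmod{\t^nR}$, then $c_\gamma\equiv c_{\gamma'}$ and $u_\gamma\equiv u_{\gamma'}$ modulo $I_n$.
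\end{lemma}

\begin{proof}
Write $\gamma'=\gamma+\t^n\delta$ with $\delta\in R$, and view $\delta$ as an element of $B\{\tau\}$. The coefficients of $\delta\varphi_\t-\varphi^\gamma_\t\delta$ lie in $\m$. Left multiplication by $\varphi_\t^\gamma$ takes a polynomial with coefficients in $J_i$ to one with coefficients in $J_{i+1}$. Hence, over the local Artinian ring $B/I_n$,
$$\beta=\tilde\gamma+(\varphi^\gamma_\t)^n\delta$$
is a homomorphism from $\varphi$ to $\varphi^\gamma$. It lifts $\gamma'$, and its constant term is $c_\gamma$. We work over $B/I_n$ for the rest of the proof.

Let $b=N(\gamma')$. The map $\beta$ sends $\ker\tilde\gamma'$ into $\varphi^\gamma[b]$. Both schemes are finite \'etale, and the map is zero modulo $\m$; so it is zero. The leading coefficient of $\tilde\gamma'$ is a unit, and division on the right gives $\beta=\alpha\tilde\gamma'$. We have $\alpha\equiv1\pmod\m$ and
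$$\alpha\,\varphi_\t^{\gamma'}=\varphi_\t^{\gamma}\,\alpha .$$
The leading coefficient $\alpha_s$ of $\alpha$ therefore satisfies $\alpha_s=\alpha_s^{q^2}$. In a local ring, a nonzero solution of this equation is a $(q^2-1)$-th root of unity. Since $\alpha\equiv1\pmod\m$, this forces $s=0$ and $\alpha=1$. Thus $\beta=\tilde\gamma'$ and $\varphi^\gamma=\varphi^{\gamma'}$, as required.
\end{proof}

\n{\it Remark.} The study of Hecke operators through supersingular points and quaternions is due to Serre \cite{Se}; see \cite{HY} for Drinfeld modular forms. The construction of $\beta$ is Drinfeld's rigidity argument, cf.\ \cite[\S1]{Ka}.

\section{Sums over the quaternions of given norm}

For $n\ge1$, put
$$w(n)=(q-1)\,n(2n-1)+1 .$$

\begin{proposition}\label{cw}
Let $F$ be a function on $R$ with values in an $\F_q$-vector space, constant on the classes modulo $\t^nR$. Then, for $a\in A$, the sum $\sum_{\gamma\in R_a}F(\gamma)$ depends only on $a$ modulo $\t^{w(n)}$.
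\end{proposition}

\begin{proof}
We follow the proof of the Chevalley--Warning theorem, with a weight in place of the degree. We may assume that $F$ takes values in $\F_q$. Put $w=w(n)$ and fix $D\ge2n$. As $D$ is arbitrary, it suffices to treat the polynomials $a=\sum a_i\t^i$ of degree $<D$. Every element of $R_a$ then has degree $<D$ in $\tau$.

Choose a basis of $\F_{q^2}$ over $\F_q$. An element $\gamma$ of degree $<D$ has $2D$ coordinates in $\F_q$. Give weight $j$ to the two coordinates of $\gamma_j$. By (\ref{norm}), $N_i$ is a quadratic form over $\F_q$ all of whose monomials have weight $2i$. The function $F$ is a polynomial in the coordinates of $\gamma_0,\dots,\gamma_{2n-1}$, of degree at most $q-1$ in each. Its monomials have weight at most
$$2(q-1)\sum_{j<2n}j=2(w-1).$$
We have
\begin{equation}\label{sum}
\sum_{\gamma\in R_a}F(\gamma)=\sum_{\gamma\in\F_q^{2D}}F(\gamma)\prod_{0\le i<D}\big(1-(N_i(\gamma)-a_i)^{q-1}\big).
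\end{equation}
A monomial has sum zero over $\F_q^{2D}$ unless every coordinate occurs in it with exponent at least $q-1$. So only monomials of weight at least
$$W_0=\sum_{i<D}2i(q-1)$$
contribute to (\ref{sum}).

Write the $i$-th factor of the product as $-N_i^{q-1}+r_i$. Here $r_i$ is a polynomial in $N_i$ of degree at most $q-2$, so its monomials have weight at most $2i(q-1)-2i$. Expand the product. In a term containing some $r_i$ with $i\ge w$, every monomial has weight at most
$$2(w-1)+W_0-2i<W_0,$$
and the term contributes nothing. For $i\ge w$ we may therefore replace the $i$-th factor by $-N_i^{q-1}$. The resulting sum involves only $a_0,\dots,a_{w-1}$.
\end{proof}

\section{Periodicity of $a\mapsto T_a$}

\begin{proposition}\label{period}
Let $n\ge1$. Let $a$ and $b$ be monic, prime to $\t$, and congruent modulo $\t^{w(n)}$. Then, on $M_{k,m}$:

{\rm a)} $T_a\equiv T_b\pmod\t$ if $q^n>k$;

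{\rm b)} $T_a\equiv T_b\pmod{\t^{n-k}}$ if $n>k$.
\end{proposition}

\begin{proof}
Suppose first that $a$ and $b$ are squarefree, and let $f\in M_{k,m}$. By lemma \ref{rigid}, the class of $c_\gamma^kf(u_\gamma,\eta)$ in $B/I_n$ depends only on $\gamma$ modulo $\t^nR$. Extend this function by zero to the classes containing no element of admissible norm. Formula (\ref{ss}) and prop.~\ref{cw} give
$$(T_af-T_bf)(u,\eta)\in I_n .$$
Write $T_af-T_bf=\sum_{i\le k}\alpha_i\,g^ih^{j(i)}$ with $\alpha_i\in A$, where $j(i)$ is fixed by the weight. Then $\sum\alpha_i\eta^{j(i)}u^i\in I_n$, and both assertions follow from (\ref{ideals}).

Now work modulo $\t$ in case a), and modulo $\t^{n-k}$ in case b). For $x\in(A/\t^{w(n)})^\times$, let $\sigma(x)$ be the common value of the $T_a$ with $a$ monic, squarefree and in the class $x$. We have $\sigma(1)=T_1=1$. Representing $x$ and $y$ by distinct primes shows that $\sigma(xy)=\sigma(x)\sigma(y)$. Hence $T_a=\sigma(a)$ for every monic $a$ prime to $\t$, which gives the general case.
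\end{proof}

For a profinite group $G$, we denote by $\Lambda[[G]]$ its completed group algebra, and by $[x]$ the image in it of $x\in G$.

\begin{corollary}\label{upper}
For $\Lambda=\F_q$ or $O$, there is a continuous surjective homomorphism of $\Lambda$-algebras $\Lambda[[\G]]\to H(\Lambda)$ which sends $[a]$ to $T_a$ for every monic $a$ prime to $\t$.
\end{corollary}

\begin{proof}
By prop.~\ref{period}, $a\mapsto T_a$ extends to a continuous homomorphism $\G\to H_N(\Lambda)^\times$ for each $N$. This defines the map. Its image is compact and dense.
\end{proof}

\section{Series attached to the formal Carlitz module}

In this section $\p$ is any prime, and $Q$ is the order of $\F_\p$.

Put $\xi=\tp z$ and $X=e(\xi)=1/t$. Since $\rho_\p(X)\equiv X^Q\pmod\p$, the series $\rho_x(X)=e(x\xi)$, for $x\in A_\p$, have coefficients in $A_\p$ and form a Lubin--Tate module \cite{LT}. Let
$$W=K_\p((X))/K_\p[[X]],$$
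which we identify with $tK_\p[t]$. The class of $\xi^{-n}$ in $W$ is the Goss polynomial \cite[\S3]{Ge}
$$G_n(t)=\sum_{b\in A}(\xi+\tp b)^{-n}.$$
The $G_n$, $n\ge1$, form a basis of $W$. Let $x\in\G_\p$ act on $W$ by the substitution $X\mapsto\rho_{1/x}(X)$, that is, by
$$x*G_n=x^nG_n .$$
This action preserves the lattice $tA_\p[t]$. It induces an action with open stabilizers on $\overline W=t\F_\p[t]$.

\begin{lemma}\label{faithful}
The $\F_\p[[\G_\p]]$-module $\overline W$ is faithful.
\end{lemma}

\begin{proof}
View $\F_\p$ as a subfield of $A_\p$. By \cite{LT}, there is a coordinate $Y$ over $A_\p$ in which the group law is additive, $\p$ acts by $\p Y+Y^Q$, and $c\in\F_\p$ acts by $cY$. Modulo $\p$, the element $x=\sum x_i\p^i$, with $x_i\in\F_\p$, then acts by
$$Y\mapsto Y_x=\sum_{i\ge0} x_iY^{Q^i}.$$
The space $\overline W=\F_\p((Y))/\F_\p[[Y]]$ is paired with $\F_\p[[Y]]\,dY$ by the residue. For $\nu,\nu'\ge0$, invariance of the residue shows that
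$${\rm Res}\big((x*Y^{-\nu'-1})\,Y^\nu dY\big)=x_0\cdot\big(\hbox{coefficient of }Y^{\nu'}\hbox{ in }Y_x^{\,\nu}\big).$$
So this function of $x$ is a matrix coefficient of $\overline W$.

Let $i_1,\dots,i_s$ be any integers $\ge0$. Choose $j_1,\dots,j_s\ge0$ with $j_{r+1}>j_r+i_r$, and take
$$\nu=\sum_r Q^{j_r},\qquad\nu'=\sum_r Q^{j_r+i_r}.$$
Since $x_i^Q=x_i$, we have
$$Y_x^{\,\nu}=\prod_{r=1}^s\ \sum_{i\ge0} x_iY^{Q^{j_r+i}} .$$
The digits of $\nu'$ in base $Q$ have sum $s$. Hence $s$ powers of $Q$ with sum $\nu'$ must be the $Q^{j_r+i_r}$, in some order. The last factor of the product can supply only the largest of them. The preceding factor must then supply the next largest, and so on. The coefficient of $Y^{\nu'}$ is therefore $x_{i_1}\cdots x_{i_s}$.

The functions $x_0x_{i_1}\cdots x_{i_s}$ span all locally constant functions $\G_\p\to\F_\p$, because $x_0$ never vanishes on $\G_\p$. An element of $\F_\p[[\G_\p]]$ which kills $\overline W$ is a measure vanishing on these functions, so it is zero.
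\end{proof}

We now embed $\overline W$ in the modular forms modulo $\p$. A series in $K_\p\otimes A_\p[[t]]$ is called a \emph{$\p$-adic form of weight $\kappa$ and type $m$} if it is a uniform limit of forms $f_j\in K\otimes M_{k_j,m}$, with $k_j\to\kappa$ in $\Z/(Q-1)\Z\times\Z_p$. For given $\kappa$ and $m$, these series form a $K_\p$-vector space \cite{PZ}. We need three known results.

\begin{itemize}
\item[(i)] If $k-2$ is a positive multiple of $q-1$, then $\sum_{a\ {\rm monic}}a^{k-1}t_a$ belongs to $M_{k,1}$ (Petrov \cite[th.~1.3]{Pe}).
\item[(ii)] The series $U_\ell\,G_n(t_a)$ equals $\ell^nG_n(t_a)$ if $\ell\nmid a$, and $0$ if $\ell\mid a$ (\cite[proof of th.~2.3]{Pe}).
\item[(iii)] Let $\Theta^r$ be $(-\tp)^{-r}$ times the $r$-th hyperderivative in $z$. Then $\Theta^r$ takes $\p$-adic forms of weight $\kappa$ and type $m$ to $\p$-adic forms of weight $\kappa+2r$ and type $m+r$ (Papanikolas and Zeng \cite{PZ}).
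\end{itemize}

Let $0\le m<q-1$ and put $\kappa=2m$. Let $W_m$ and $\overline W_m$ be the subspaces of $W$ and $\overline W$ on which each $c\in\F_q^\times$ acts by $c^m$. The space $W_m$ is spanned by the $G_n$ with $n\equiv m\pmod{q-1}$, and also by the corresponding $t^n$. For $\psi\in W_m$, put
$$\Phi(\psi)=\sum_{a\ {\rm monic},\ \p\nmid a}a^\kappa\,(a^{-1}*\psi)(t_a).$$
If $\psi$ has coefficients in $A_\p$, so does $\Phi(\psi)$. Reduction gives a linear map $\overline\Phi:\overline W_m\to\F_\p[[t]]$.

\begin{proposition}\label{embed}
{\rm a)} For $\ell\ne\p$ we have $T_\ell\Phi(\psi)=\Phi(\ell*\psi)$, where $T_\ell$ is given by {\rm(\ref{hecke})} in weight $\kappa$.

{\rm b)} Each element of the image of $\overline\Phi$ lies in $M_{k,m}/\p M_{k,m}$ for some $k\equiv\kappa\pmod{Q-1}$.

{\rm c)} The map $\overline\Phi$ is injective.
\end{proposition}

\begin{proof}
We have $\Phi(G_n)=\sum_{\p\nmid a}a^{\kappa-n}G_n(t_a)$. By (ii),
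$$T_\ell\Phi(G_n)=\ell^n\sum_{\p\nmid a}(\ell a)^{\kappa-n}G_n(t_{\ell a})+\ell^n\sum_{\p\nmid a,\ \ell\nmid a}a^{\kappa-n}G_n(t_a)=\ell^n\Phi(G_n).$$
This proves a).

Let $n\equiv m\pmod{q-1}$, and put $\kappa'=\kappa-2n+2$. For large $j$, (i) applies to the weight $\kappa'+(Q-1)p^j$. Letting $j\to\infty$, as in Goss \cite{Go}, we see that
$$f=\sum_{\p\nmid a}a^{\kappa'-1}t_a$$
is a $\p$-adic form of weight $\kappa'$ and type $1$. From $t_a=\sum_b(a\xi+\tp b)^{-1}$ we get $\Theta^{n-1}t_a=a^{n-1}G_n(t_a)$, so that $\Theta^{n-1}f=\Phi(G_n)$. By (iii) and linearity, every $\Phi(\psi)$ is a $\p$-adic form of weight $\kappa$ and type $m$. If $\psi$ is integral, an approximating form far enough along the sequence is $\p$-integral, is congruent to $\Phi(\psi)$ modulo $\p$, and has weight $\equiv\kappa\pmod{Q-1}$. This proves b).

By a), the kernel of $\overline\Phi$ is stable under the primes $\ell\ne\p$, hence under $\G_\p$. Suppose that it is not zero. The pro-$p$ group $1+\p A_\p$ fixes a nonzero subspace of it, and the action of $\F_\p^\times$ on that subspace is diagonalizable. So the kernel contains an eigenvector $\psi\ne0$ of $\G_\p$. For this $\psi$,
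$$\overline\Phi(\psi)=\psi(t)+\sum_{\deg a\ge1}\beta_a\,\psi(t_a),\qquad\beta_a\in\F_\p .$$
As $\psi$ has no constant term, each $\psi(t_a)$ with $\deg a\ge1$ vanishes to higher order in $t$ than $\psi(t)$. Thus $\overline\Phi(\psi)\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{lower}
For every prime $\p$, there is a continuous surjective homomorphism of $\F_\p$-algebras
$$H(\F_\p)\to\F_\p[[\G_\p]],\qquad T_\ell\mapsto[\ell].$$
\end{theorem}

\begin{proof}
Let $\psi\in\overline W_m$, and choose $k$ for $\overline\Phi(\psi)$ as in prop.~\ref{embed}\,b). We have $\ell^k\equiv\ell^\kappa\pmod\p$. If a polynomial in the $T_\ell$ vanishes in $H_k(\F_\p)$, it kills $\overline\Phi(\psi)$. By a) and c), the same polynomial in the $[\ell]$ kills $\psi$. Hence $H(\F_\p)$ acts continuously on the discrete module $\overline W=\bigoplus\overline W_m$, with $T_\ell$ acting as $[\ell]$.

Give $\End(\overline W)$ the topology of pointwise convergence. The compact rings $H(\F_\p)$ and $\F_\p[[\G_\p]]$ have the same image in it, namely the closure of the algebra generated by the primes. By lemma \ref{faithful}, the second ring is isomorphic to this image.
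\end{proof}

\begin{corollary}
The rings $H(\F_\p)$ and $H(A_\p)$ have infinite Krull dimension and are not Noetherian.
\end{corollary}

\begin{proof}
Both map onto the local ring $\F_\p[[1+\p A_\p]]$. The group $1+\p A_\p$ is a product of infinitely many copies of $\Z_p$. So this local ring maps onto $\F_\p[[x_1,\dots,x_s]]$ for every $s$.
\end{proof}

\section{Structure of $H(\F_q)$ and of $H(O)$}

\begin{theorem}\label{main}
The rule $[a]\mapsto T_a$ defines isomorphisms of topological algebras
$$\F_q[[\G]]\simeq H(\F_q)\qquad\hbox{and}\qquad O[[\G]]\simeq H(O),\qquad\hbox{where }\ \G=\F_q[[\t]]^\times .$$
\end{theorem}

\begin{proof}
By cor.~\ref{upper}, these maps exist and are continuous and surjective. The rings are compact, so only injectivity remains.

Compose the first map with that of th.~\ref{lower}. We obtain a continuous endomorphism of $\F_q[[\G]]$ which fixes every $[\ell]$, and which is therefore the identity. So the first map is injective.

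Suppose that $\mu\ne0$ lies in the kernel of the second map. As $H(O)$ has no $\t$-torsion, we may assume that $\mu$ is not divisible by $\t$. Its reduction is then a nonzero element of the kernel of the first map, which is impossible.
\end{proof}

Let $\mathcal C$ be a basis of $\F_q$ over $\F_p$. We have $\G=\F_q^\times\times\G_1$ with $\G_1=1+\t O$. The group $\G_1$ is the direct product of the groups $(1+c\t^i)^{\Z_p}$, for $c\in\mathcal C$ and $i\ge1$ prime to $p$. Since $1+c\t^i=c\,(\t^i+c^{-1})$, the theorem can be restated as follows.

\begin{corollary}\label{coords}
The ring $H(\F_q)$ is the product of $q-1$ local rings $H_m$, indexed by the characters $c\mapsto c^m$ of $\F_q^\times$. Each $H_m$ is the power series ring over $\F_q$ in the variables
$$x_{i,c}=c^m\,T_{\t^i+c^{-1}}-1\qquad(c\in\mathcal C,\ \ i\ge1,\ \ p\nmid i).$$
The same description holds for $H(O)$, with $O$ as ring of coefficients.
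\end{corollary}

\noindent[A power series ring in infinitely many variables is understood as the projective limit of those in finitely many.]

\begin{corollary}
Let $\ell_1,\dots,\ell_s$ be distinct primes other than $\t$. The elements $T_{\ell_i}-\ell_i(0)^m$ of $H_m$ satisfy no nonzero power series relation over $\F_q$.
\end{corollary}

\begin{proof}
It suffices to show that the map $\Z_p^s\to\G_1$ defined by the $\ell_i/\ell_i(0)$ is injective. As $\G_1$ is torsion-free, a nonzero kernel would contain a vector $(n_i)$ not divisible by $p$. Logarithmic differentiation in $\t$ would give $\sum n_i\ell_i'/\ell_i=0$. This is impossible, because the $\ell_i$ are separable and pairwise coprime.
\end{proof}

\begin{corollary}
Let $n\ge1$ satisfy $q^n>k$, and put $w=w(n)$. Any product of more than $[\F_q:\F_p]\,p\,w\,(1+\log w)$ operators of the form $T_\ell-\ell(0)^m$, $\ell\ne\t$, is zero on $M_{k,m}/\t M_{k,m}$. For fixed $q$, the order of nilpotence in weight $k$ is thus at most a constant times $(\log k)^2\log\log k$ as $k\to\infty$.
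\end{corollary}

\begin{proof}
By prop.~\ref{period}, $\G$ acts on this space through $(A/\t^w)^\times$. The subgroup $\F_q^\times$ acts semisimply, hence by $c\mapsto c^m$, in view of the result of \cite{JP} recalled in \S2. So the operators in question come from the augmentation ideal of the group algebra of $\G_1/(1+\t^wO)$. This group is generated by the $1+c\t^i$ with $c\in\mathcal C$ and $i<w$, and such an element has order less than $pw/i$. The sum of these orders bounds the nilpotence index of the ideal.
\end{proof}

\n{\it Examples.}

1) Let $q$ be an odd prime, and write $a=a_0+a_1\t+\cdots$. By \cite[th.~4.4]{JP},
$$T_ah^{q+1}\equiv a_0^2\,h^{q+1}+a_0a_1\,h^2\pmod\t .$$
This is the first instance of prop.~\ref{period} involving more than $a_0$. It matches the formula $a*t^{q+1}=a_0^2t^{q+1}+a_0a_1t^2$ in $\overline W$.

2) For $q=2$ we have $H(\F_2)=\F_2[[x_1,x_3,x_5,\dots]]$, with $x_i=1+T_{\t^i+1}$. From the congruence
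$$1+\t+\t^3\equiv(1+\t)^5(1+\t^3)^3(1+\t^5)\pmod{\t^8}$$
we get $T_{\t^3+\t+1}=\prod_{i\ {\rm odd}}(1+x_i)^{n_i}$, where the $n_i$ are $2$-adic integers with $n_1\equiv5\pmod8$, $n_3\equiv3\pmod4$, $n_5$ odd and $n_7$ even.

\n{\it Remarks.}

1) The group $\G$ is the Galois group of the extension of $K$ generated by the $\t$-power torsion of the Carlitz module, and $\ell\in\G$ is the Frobenius element at $\ell$ \cite[ch.~12]{Ro}. Thus th.~\ref{main} is a statement of type ``$R=T$'': the ring $H(O)$ is universal for continuous characters of this Galois group. In particular, at a place above $\t$, the eigenvalues of any eigenform of level one are the Frobenius values of such a character.

2) For classical modular forms modulo $p$, the local components of the Hecke algebra are Noetherian, see \cite{BK}. By cor.~\ref{coords}, no component of $H(\F_q)$ is.

3) When $\deg\p\ge2$, we have not determined the kernel of the map of th.~\ref{lower}. The proof of prop.~\ref{cw} depends on formula (\ref{norm}), which is special to primes of degree one.

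\end{document}
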